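\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\setlist[enumerate]{label=(\roman*)}

\title{Short proofs for strong cliques with a forbidden cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cames van Batenburg, Kang and Pirot proved that a graph of maximum degree $\Delta$ has strong clique number at most $5\Delta^2/4$ if it is triangle-free, and at most $\Delta^2$ if it is $C_5$-free, or if it is $C_{2k+1}$-free with $k\ge3$ and $\Delta\ge 3k^2+10k$. We give a short proof of this theorem, deriving all three parts from one count. The proof lowers the degree condition to $\Delta\ge16k-33$, which is best possible up to a constant factor. We also give short proofs of their companion bounds for even cycles, including $3(\Delta-1)$ for $C_4$-free graphs with $\Delta\ge4$.
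\end{abstract}

\section{Introduction}\label{sec:intro}

A set of edges of a graph $G$ is a \emph{strong clique} if any two disjoint members are joined by an edge of $G$. The largest size of such a set is the \emph{strong clique number} $\omega_2'(G)$. It is a lower bound for the \emph{strong chromatic index} $\chi_2'(G)$, the fewest induced matchings needed to cover $E(G)$. Interest in both parameters goes back to a problem of Erd\H{o}s and Ne\v{s}et\v{r}il. (We write $\Delta_G$ for the maximum degree of $G$.)

\begin{conjecture}[\cite{Erd88}]\label{conj:EN}
Every graph $G$ satisfies $\chi_2'(G)\le\frac54\Delta_G^2$.
\end{conjecture}

\noindent
Faudree, Schelp, Gy\'arf\'as and Tuza~\cite{FSGT90} asked for the same bound on $\omega_2'$, and showed that $\omega_2'(G)\le\Delta_G^2$ for bipartite $G$. General bounds on $\omega_2'$ were obtained in~\cite{Sle16,FaPo19,KMP26}, among other papers. In recent preprints, Lu, Qiao, Ying and Song~\cite{LQYS26} reach the constant $\frac54$ using flag algebras, and Cheng and Wang~\cite{ChWa26} give a computer-assisted proof of Conjecture~\ref{conj:EN} for $\Delta_G\ge1275$. We use none of these results.

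Our subject is the main theorem of Cames van Batenburg, Kang and Pirot~\cite[Thm.~6]{CKP20}, on graphs that lack one odd cycle length. We prove it in the following stronger form.

\begin{theorem}\label{thm:odd}
The following hold for a graph $G$ of maximum degree $\Delta$.
\begin{enumerate}
\item\label{o:3} If $G$ is triangle-free, then $\omega_2'(G)\le\frac54\Delta^2$.
\item\label{o:5} If $G$ is $C_5$-free, then $\omega_2'(G)\le\Delta^2$.
\item\label{o:k} If $G$ is $C_{2k+1}$-free, $k\ge3$ and $\Delta\ge16k-33$, then $\omega_2'(G)\le\Delta^2$.
\end{enumerate}
\end{theorem}

\noindent
In~\cite{CKP20}, part~\ref{o:k} assumes $\Delta\ge3k^2+10k$, which exceeds $16k-33$ for every $k$. Balanced blow-ups of $C_5$ attain the bound in~\ref{o:3}, and $K_{\Delta,\Delta}$ attains the other two. For even $\Delta\le4k/5$, the blow-up has at most $2k$ vertices and so is $C_{2k+1}$-free. Hence the threshold in~\ref{o:k} must grow at least linearly in $k$.

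The common count, Lemma~\ref{lem:count}, is the one used by Faron and Postle~\cite{FaPo19} for bipartite graphs and in~\cite[Lem.~12]{CKP20} for $C_5$-free graphs. We prove it under the exact hypothesis it needs, and the proof of~\ref{o:5} is essentially that of~\cite{CKP20}. The simplifications are in the other two parts. For~\ref{o:3}, we follow~\cite{CKP20} in deleting a neighbourhood and applying the count to what remains. A question about one vertex then replaces their classification of components and their construction of a bipartite subgraph. For~\ref{o:k}, the count can fail only if there is a certain $5$-cycle, and we lengthen this cycle using a matching. This replaces their lemma on branching edges and their estimates for six classes of edges. The idea of finding cycles from a matching in a strong clique was used for even cycles by Cho, Choi, Kim and Park~\cite{CCKP20}.

The companion result for even cycles~\cite[Thm.~8]{CKP20} also has a short proof. It is not needed for Theorem~\ref{thm:odd}.

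\begin{theorem}\label{thm:even}
The following hold for a graph $G$ of maximum degree $\Delta$.
\begin{enumerate}
\item\label{e:4} If $G$ is $C_4$-free and $\Delta\ge4$, then $\omega_2'(G)\le3(\Delta-1)$.
\item\label{e:k} If $G$ is $C_{2k}$-free, $k\ge3$ and $\Delta\ge2$, then $\omega_2'(G)\le10k^2(\Delta-1)$.
\item\label{e:three} If $G$ is $\{C_{2k},C_{2k+1},C_{2k+2}\}$-free and $k\ge2$, then $\omega_2'(G)\le(2k-1)(\Delta-1)+2$.
\end{enumerate}
\end{theorem}

\noindent
The condition $\Delta\ge2$ in~\ref{e:k} is tacit in~\cite{CKP20}, and a single edge shows that it is needed. In that part, a longer argument~\cite{CCKP20} gives the bound $(2k-1)\Delta+(2k-1)^2$.

The only result we quote is the Erd\H{o}s--Gallai theorem on paths.

\subsection*{Notational conventions}

Graphs are finite and simple, and $G$ has at least one edge. We write $e(G)$ for the number of edges, $N_G(v)$ for the neighbourhood of $v$, and $G[S]$ for the subgraph induced by $S$. Forbidden cycles need not be induced. The \emph{length} of a path counts its edges and the \emph{order} counts its vertices.

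Throughout, $H$ is a subgraph of $G$ whose edges form a nonempty strong clique in $G$, and our task is to bound $e(H)$. A \emph{link} between two disjoint edges is an edge of $G$ meeting both. Adjacency refers to $G$ unless stated otherwise.

An edge of $H$ is \emph{near} a vertex $v$ if it meets $N_G(v)$, and \emph{far from} $v$ otherwise. In particular, the edges of $H$ at $v$ are near $v$. If $xy$ is far from $v$ and $a\in N_H(v)$, then $xy$ and $va$ are disjoint, and a link between them must use $a$. Thus
\begin{equation}\label{eq:far}
N_H(v)\subseteq N_G(x)\cup N_G(y)\quad\text{for every edge $xy$ of $H$ far from $v$.}
\end{equation}
We call such an edge \emph{split at $v$} if neither $x$ nor $y$ is adjacent to all of $N_H(v)$.

\section{No $3$-cycles or no $5$-cycles}\label{sec:short}

Here we prove the first two parts of Theorem~\ref{thm:odd}. The following lemma makes no assumption about cycles.

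\begin{lemma}\label{lem:count}
Suppose that $\deg_H(v)=\Delta_H$, that no edge of $H$ is split at $v$, and that $\deg_G(v)+\deg_G(a)\le\sigma$ for all $a\in N_H(v)$. Then $e(H)\le\sigma^2/4$.
\end{lemma}

\noindent
We give the two applications first.

\begin{proof}[Proof of Theorem~\ref{thm:odd}\ref{o:3}]
Choose $v$ with $\deg_H(v)=\Delta_H=:D$, and put $A=N_H(v)$. The edges of $H$ far from $v$ form a subgraph $T$ of $G'=G-N_G(v)$, and they form a strong clique in $G'$. Clearly
\[
e(H)\le\Delta D+e(T).
\]
We may assume that $T$ has an edge. Choose $w$ with $\deg_T(w)=\Delta_T$.

Suppose first that $w$ is adjacent to all of $A$. Then $\Delta_T\le\Delta-D$. For any fixed $a\in A$, every edge of $T$ meets $N_G(a)$ by~\eqref{eq:far}. So $e(T)\le\Delta(\Delta-D)$, and $e(H)\le\Delta^2$.

Now suppose that some $a\in A$ is not adjacent to $w$. By~\eqref{eq:far}, $a$ is adjacent to all of $N_T(w)$. Let $xy\in E(T)$ be far from $w$ in $G'$. By~\eqref{eq:far}, $a$ is adjacent to one of its ends, say $x$. Since $G$ is triangle-free, $x$ has no neighbour in $N_T(w)$. Then~\eqref{eq:far}, applied to $G'$, $T$ and $w$, shows that $y$ is adjacent to all of $N_T(w)$. So no edge of $T$ is split at $w$.

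By~\eqref{eq:far} once more, the two ends of any edge of $T$ send at least $D$ edges to $A$, so their degrees in $G'$ sum to at most $2\Delta-D$. Lemma~\ref{lem:count}, applied to $G'$, $T$ and $w$, gives
\[
e(H)\le\Delta D+\tfrac14(2\Delta-D)^2=\Delta^2+\tfrac14D^2\le\tfrac54\Delta^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}\ref{o:5}]
We show that in any graph $G$ of maximum degree $\Delta$,
\begin{equation}\label{eq:pentagon}
\text{if $e(H)>\Delta^2$, then $G$ has a $5$-cycle $vaxyb$ with $va,vb,xy\in E(H)$.}
\end{equation}
Choose $v$ with $\deg_H(v)=\Delta_H$. By Lemma~\ref{lem:count} with $\sigma=2\Delta$, some edge $xy$ is split at $v$. Pick $a\in N_H(v)\setminus N_G(y)$ and $b\in N_H(v)\setminus N_G(x)$. By~\eqref{eq:far}, $ax$ and $by$ are edges of $G$. In particular $a\ne b$, and $vaxyb$ is the required cycle.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
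Put $D=\Delta_H$ and $A=N_H(v)$, and let $S$ be the set of vertices adjacent to all of $A$. As no edge is split at $v$, every edge of $H$ meets $S\cup N_G(v)$. At most $D(|S|+\deg_G(v)-D)$ of them meet $S\cup(N_G(v)\setminus A)$. Each of the others joins a vertex of $A$ to a vertex outside $S$, so their number is at most
\[
\sum_{a\in A}(\deg_G(a)-|S|)\le D(\sigma-\deg_G(v)-|S|).
\]
Adding the two bounds gives $e(H)\le D(\sigma-D)\le\sigma^2/4$.
\end{proof}

\section{No cycles of one longer length}\label{sec:long}

We now finish the proof of Theorem~\ref{thm:odd}, and then prove Theorem~\ref{thm:even}\ref{e:k}. In both cases we bound the size of a matching in $H$ by means of the following classical result.

\begin{lemma}[Erd\H{o}s and Gallai~\cite{ErGa59}]\label{lem:EG}
Let $\ell\ge1$. A graph on $n$ vertices with no path of length $\ell$ has at most $(\ell-1)n/2$ edges.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:odd}\ref{o:k}]
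Suppose that $e(H)>\Delta^2$, and let $C=vaxyb$ be the cycle given by~\eqref{eq:pentagon}. Let $M$ be a maximal matching in $H-V(C)$, and put $m=|M|$. Every edge of $H$ meets $V(C)\cup V(M)$, so
\[
(5+2m)\Delta\ge e(H)>\Delta^2\ge(16k-33)\Delta .
\]
Hence $m>8k-19$.

Select one end of each edge of $M$, uniformly and independently at random. Any two edges of $M$ have a link, so the expected number of edges of $G$ among the $m$ selected vertices is at least $\frac14\binom m2>(2k-5)m/2$. By Lemma~\ref{lem:EG}, some selection contains a path $q_0q_1\cdots q_{2k-4}$. Let $q_i'$ be the partner of $q_i$ in $M$. No $q_i'$ lies on this path or on $C$.

There is a link between $q_0q_0'$ and $xy$. By the symmetry exchanging $(x,a)$ with $(y,b)$, we may assume that it uses $x$. Then one of
\[
xq_0q_1\cdots q_{2k-4}\qquad\text{and}\qquad xq_0'q_0\cdots q_{2k-5}
\]
is a path in $G$. It has length $2k-3$ and ends at some $q_j$ with $j\ge1$, so it avoids $q_j'$. Using a link between $q_jq_j'$ and $vb$, extend it by one or two edges. We obtain a path of length $2k-2$ or $2k-1$ from $x$ to $v$ or $b$, with no internal vertex on $C$.

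In $C$, each of $v$ and $b$ is joined to $x$ both by a path of length $3$ and by a path of length $2$. One of these completes a cycle of length $2k+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}\ref{e:k}]
Let $M$ be a maximal matching in $H$, and fix $uv\in M$. Every other edge of $M$ is near $u$ or near $v$. So we may assume that $m\ge(|M|-1)/2$ of them can be written as $a_ib_i$ with $a_i\in N_G(v)$. Let $A=\{a_1,\dots,a_m\}$ and $B=\{b_1,\dots,b_m\}$.

No path of length $2k-2$ in $G[A\cup B]$ has both ends in $A$, since $v$ would close it into a $2k$-cycle. This has three consequences.
\begin{itemize}[noitemsep]
\item $G[A]$ has no path of length $2k-2$.
\item $G[B]$ has no path of length $2k-4$, since we could add an edge of $M$ at each end.
\item The edges between $A$ and $B$ contain no path of length $2k-1$, since we could delete its end in $B$.
\end{itemize}
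Counting links and applying Lemma~\ref{lem:EG} three times,
\[
\binom m2\le\frac{(2k-3)m}2+\frac{(2k-5)m}2+(2k-2)m=(4k-6)m .
\]
So $m\le8k-11$ and $|M|\le16k-21$. By maximality of $M$, and since $\Delta\ge2$,
\[
e(H)\le|M|(2\Delta-1)\le3(16k-21)(\Delta-1)\le10k^2(\Delta-1).\qedhere
\]
\end{proof}

\section{No cycles of lengths $2k$, $2k+1$, $2k+2$}\label{sec:three}

As in~\cite{CKP20}, we grow a path that is \emph{$H$-sided}, meaning that its first and last edges lie in $H$. The saving comes from recording only the last step of its growth.

\begin{proof}[Proof of Theorem~\ref{thm:even}\ref{e:three}]
Put $\ell=2k+1\ge5$, and suppose that $e(H)\ge(\ell-2)(\Delta-1)+3$. No $H$-sided path has order $\ell+1$, since a link between its end edges would create a cycle of length $\ell-1$, $\ell$ or $\ell+1$.

Let $P=w_1\cdots w_n$ be $H$-sided with $3\le n\le\ell$. At most $(n-2)(\Delta-1)+1$ edges meet its interior, so some edge $pq\ne w_1w_n$ of $H$ avoids its interior. This edge either contains exactly one end of $P$, or is disjoint from $P$ and has a link to $w_1w_2$. After reversing $P$ and exchanging $p$ with $q$ if necessary, one of
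\[
pw_1w_2\cdots w_n\ \ (\text{where }q=w_1),\qquad pqw_2\cdots w_n,\qquad pqw_1w_2\cdots w_n
\]
is an $H$-sided path, of order $n+1$ or $n+2$. Because $w_1w_2\in E(H)$, the third vertex of the new path has an $H$-neighbour that is either next to it on the new path or off that path.

Any two edges of $H$ yield an $H$-sided path of order $3$ or $4$. Extending repeatedly, we reach an $H$-sided path $P=w_1\cdots w_\ell$ and an edge $w_3z\in E(H)$ with $z\in\{w_2,w_4\}$ or $z\notin V(P)$. A link between the end edges of $P$ must be $w_2w_{\ell-1}$, as the other three options give a cycle of length $\ell-1$ or $\ell$.

Again take an edge $pq\ne w_1w_\ell$ of $H$ avoiding the interior of $P$. Since no $H$-sided path has order $\ell+1$, this edge is disjoint from $P$, and neither $p$ nor $q$ is adjacent to $w_2$ or $w_{\ell-1}$. So each of $w_1,w_\ell$ has a neighbour in $\{p,q\}$. A common neighbour would give a $C_{\ell+1}$, so we may assume $pw_1,qw_\ell\in E(G)$.

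If $z\in\{p,q\}$, then $pw_3\cdots w_\ell q$ is a $C_\ell$ or $qw_3\cdots w_\ell$ is a $C_{\ell-1}$. If $z=w_4$, then $w_3w_4\cdots w_{\ell-1}w_2w_1pq$ is an $H$-sided path of order $\ell+1$. In all other cases $zw_3\cdots w_\ell qp$ is such a path. Each outcome is a contradiction.
\end{proof}

\section{No cycles of length $4$}\label{sec:four}

Our last proof works from a vertex of maximum degree in $H$, as in Section~\ref{sec:short}.

\begin{proof}[Proof of Theorem~\ref{thm:even}\ref{e:4}]
As $G$ is $C_4$-free, for every vertex $v$,
\begin{equation}\label{eq:C4}
\text{each vertex other than $v$ has at most one neighbour in $N_G(v)$.}
\end{equation}

\begin{claim}\label{clm:near}
For every vertex $v$, either some clique of order at most $3$ meets all edges near $v$, or at most three edges near $v$ avoid $v$.
\end{claim}

\begin{proof}
Let $F$ be the set of edges near $v$ that avoid $v$. For $p\in N_G(v)$, let $K_p$ be the clique consisting of $v$, $p$ and their common neighbour, if there is one. Suppose that $pq,p'q'\in F$ with $p,p'\in N_G(v)$ and $p'\notin K_p$. By~\eqref{eq:C4}, the only neighbours of $q$ and $q'$ in $N_G(v)$ are $p$ and $p'$ respectively. So the two edges are disjoint, and their link is $qq'$.

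We may assume that no $K_p$ meets all edges of $F$. Then no $p\in N_G(v)$ lies on two edges $pq_1,pq_2$ of $F$, since an edge $p'q'\in F$ avoiding $K_p$ would give the $4$-cycle $pq_1q'q_2$. Suppose that $F$ has four edges $p_iq_i$ with $p_i\in N_G(v)$. The $p_i$ are distinct, and hence so are the $q_i$ by~\eqref{eq:C4}. Moreover, $q_iq_j\in E(G)$ unless $p_ip_j\in E(G)$, and the edges $p_ip_j$ form a matching by~\eqref{eq:C4}. So the $q_i$ span a $K_4$ minus a matching, which contains a $4$-cycle. Thus $|F|\le3$.
\end{proof}

Choose $v$ with $\deg_H(v)=\Delta_H$. We distinguish three cases.

If $\Delta_H\ge3$, then no edge is far from $v$, by~\eqref{eq:far} and~\eqref{eq:C4}. A clique of order at most $3$ meets at most $3(\Delta-1)$ edges, so Claim~\ref{clm:near} gives $e(H)\le\max\{3(\Delta-1),\Delta+3\}=3(\Delta-1)$.

If $\Delta_H=2$, then at most six edges are near $v$, by Claim~\ref{clm:near}. Write $N_H(v)=\{a,b\}$. By~\eqref{eq:far} and~\eqref{eq:C4}, each far edge has the form $xy$ with $x\in N_G(a)\setminus N_G(b)$ and $y\in N_G(b)\setminus N_G(a)$. Now apply~\eqref{eq:C4} to $a$ and $b$. The only neighbour of $x$ in $N_G(b)$ is $y$, and the only neighbour of $y$ in $N_G(a)$ is $x$. So the far edges are pairwise disjoint, and a link from $xy$ to another far edge $x'y'$ is $xx'$ or $yy'$. As $x$ has at most one neighbour in $N_G(a)$ and $y$ has at most one in $N_G(b)$, there are at most three far edges. Hence $e(H)\le9\le3(\Delta-1)$.

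If $\Delta_H=1$, take $uv\in E(H)$. Every edge of $H$ is near $u$ or near $v$, and by Claim~\ref{clm:near} at most four are near each. Hence $e(H)\le8\le3(\Delta-1)$.
\end{proof}

\end{document}
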